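# Monotone supports are connected: short proofs for monotone classes beyond VNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Gajjar and Tengse proved that a monotone circuit with summation and production gates computing a transparent polynomial $f$ has size at least $|\mathrm{supp}(f)|/4$. We give a short proof of a stronger bound. The support of *any* polynomial computed by such a circuit with $a$ addition gates is connected by steps along at most $a$ fixed vectors. A nonzero vector occurs at most twice as a chord of a convex polygon, so a transparent polynomial has at most $2a+1$ monomials.

We also give a short, self-contained proof of their other headline result, the separation witnessed by the permanent, in a stronger form. Finally, we refute their conjecture on transparent polynomials and projection gates. No proof relies on an outside result.

## 1. Introduction

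### Definitions

We use the models of [CGT]. There are true variables $x_1,\dots,x_n$ and auxiliary variables, which do not occur in the output polynomial.

A *monotone circuit* has leaves labelled by variables or nonnegative reals, and binary addition and multiplication gates. Its *size* is its number of nodes. There are three extensions, in each of which $z$ denotes an auxiliary variable.

- A *sum/prod circuit* may also use, anywhere, the unary summation and production gates
$$\mathsf{sum}_z h=h|_{z=0}+h|_{z=1},\qquad \mathsf{prod}_z h=h|_{z=0}\cdot h|_{z=1}.$$
- A *quantified circuit* is a sum/prod circuit whose unary gates form a chain at the output. The exponential sums that define monotone VNP are a special case.
- A *projection circuit* is a monotone circuit that may also use the unary gates $h\mapsto h|_{z=0}$ and $h\mapsto h|_{z=1}$.

"Addition gate" always means a binary $+$ gate, not a summation gate.

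The *support* $S(h)\subseteq\mathbb N^n$ is the set of exponent vectors of the true variables in the monomials of $h$. Exponents of auxiliary variables are ignored. The support of a gate is the support of its polynomial.

A polynomial $f$ is *transparent* if, for some linear map $L:\mathbb R^n\to\mathbb R^2$, the polygon $\operatorname{conv}L(S(f))$ has $|S(f)|$ vertices. Equivalently, $L$ is injective on $S(f)$ and sends each of its points to a vertex.

### Known results

The two headline theorems of Chatterjee, Gajjar and Tengse [CGT] are the following.

**(A)** Every sum/prod circuit computing a transparent polynomial $f$ has size at least $|S(f)|/4$.

**(B)** The permanent $\mathrm{Perm}_n$ has projection circuits of size $O(n^3)$, but needs quantified circuits of size $2^{\Omega(n)}$.

Their proof of (A) extends that of Hrubeš and Yehudayoff [HY] for ordinary monotone circuits. It makes $L$ integral, passes to circuits for bivariate Laurent polynomials, and argues that every gate has convexly independent support. It then proves five inequalities for a potential function, the largest size of a convexly independent union of translates of gate supports.

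For ordinary monotone circuits, a bound of the same order also follows from the theory of thin sets of Schnorr, Gashkov and Sergeev [S, G, GS]. The simplest treatment we know is Jukna's [J1]. It associates with each gate and wire a sumset inside the output support, and traces each output monomial through the circuit to a place where this sumset is small.

The upper bound in (B) uses $n^2$ auxiliary variables. The lower bound is reduced, using irreducibility of the permanent, to the theorem of Jerrum and Snir [JS]. Whether projection circuits are stronger than arbitrary sum/prod circuits is left open in [CGT].

### What is new

**Theorem 1.** *If a sum/prod circuit with $a$ addition gates computes a transparent polynomial $f$, then*
$$|S(f)|\le 2a+1.$$
*In particular, the circuit has size greater than $|S(f)|/2$.*

This implies (A), gains a factor of two, and charges only for additions.

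The new idea is the connectivity invariant of Lemma 3. It holds for every sum/prod circuit and makes no reference to geometry or to the output. We therefore need no change of circuit model, no potential function and no tracing of monomials. Convexity is used once, at the output, through an elementary fact that also underlies the earlier proof.

**Theorem 2.** *$\mathrm{Perm}_n$ has a projection circuit of size $O(n^2)$. For $n\ge2$, every sum/prod circuit computing it has size at least $2^{n/3}$.*

This implies (B) and gives the separation left open in [CGT]. The upper bound is a one-line recurrence, and it is optimal up to a constant because $n^2$ leaves are needed. The lower bound is the classical balanced-gate argument of Hyafil and Valiant [Hy, V], presented for the permanent in [J2]. Our observation is that it passes directly through the unary gates, so no reduction is needed.

## 2. Proof of Theorem 1

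Write $A+B=\{p+q:p\in A,\ q\in B\}$. Coefficients are nonnegative, so nothing cancels. In particular $S(h|_{z=0})\subseteq S(h|_{z=1})=S(h)$, as noted in [Y, CGT]. Hence
$$
\begin{aligned}
S(g+h)&=S(g)\cup S(h), & S(gh)&=S(g)+S(h),\\
S(\mathsf{sum}_z h)&=S(h), & S(\mathsf{prod}_z h)&=B+S(h)\ \text{ for some }B\subseteq S(h).
\end{aligned}\tag{1}
$$

For $D\subseteq\mathbb Z^n$, call a set $A$ *$D$-connected* if any two of its points are joined by a walk inside $A$ whose steps lie in $D\cup(-D)$. Sets with at most one point are $D$-connected.

**Lemma 3.** *If a sum/prod circuit with $a$ addition gates computes $f$, then $S(f)$ is $D$-connected for some $D$ with $|D|\le a$.*

*Proof.* Start with $D=\varnothing$ and visit the gates in topological order, keeping every support seen so far $D$-connected. Enlarging $D$ preserves this property. A leaf has at most one point in its support, and a summation gate does not change the support. By (1), three cases remain.

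- *Addition, $A\cup B$.* If both sets are nonempty, pick any $p\in A$ and $q\in B$ and add $q-p$ to $D$. This joins the two connected sets.
- *Multiplication, $A+B$.* To get from $p+q$ to $p'+q'$, walk to $p'+q$ inside $A+q$, and then to $p'+q'$ inside $p'+B$.
- *Production, $B+A$ with $B\subseteq A$ and $A$ connected.* This is the union of the connected sets $b+A$ over $b\in B$. Any two of them, $b+A$ and $b'+A$, share the point $b+b'$.

Only addition gates enlarge $D$, each by at most one vector. ∎

The second lemma says that a convex polygon does not have three parallel chords of equal length between its vertices (compare [HY, Lemma 5.8]).

**Lemma 4.** *Let $P\subseteq\mathbb R^2$ be a convex polygon, possibly degenerate, and let $e\ne0$. There are at most two points $u$ such that both $u$ and $u+e$ are vertices of $P$.*

*Proof.* Suppose $u_1,u_2,u_3$ are three such points, ordered by their coordinate perpendicular to $e$. Then $u_2=w+te$ for some $w$ on the segment $[u_1,u_3]$ and some real $t$. By convexity, $w$ and $w+e$ lie in $P$.

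- If $t>0$, then $u_2$ lies strictly between $w$ and $u_2+e$.
- If $t<0$, then $u_2+e$ lies strictly between $u_2$ and $w+e$.
- If $t=0$, then $u_2$ lies strictly between $u_1$ and $u_3$.

But a vertex cannot lie strictly between two points of $P$. ∎

*Proof of Theorem 1.* Take $D$ from Lemma 3. Consider the graph on $S(f)$ whose edges are the pairs $\{p,p+d\}\subseteq S(f)$ with $d\in D\setminus\{0\}$. It is connected, so it has at least $|S(f)|-1$ edges.

Let $L$ witness transparency. It maps $S(f)$ injectively to the vertices of a convex polygon. So if $d$ contributes an edge, then $L(d)\neq0$, and by Lemma 4 with $e=L(d)$ it contributes at most two edges. Thus
$$|S(f)|-1\le 2|D|\le 2a.$$
The circuit also has a leaf, so its size is at least $a+1>|S(f)|/2$. ∎

**Remark.** The same count gives $|S(f)|\le\lambda a+1$ whenever each nonzero vector is a difference of two points of $S(f)$ in at most $\lambda$ ways. For $\lambda=1$ this recovers the Schnorr–Gashkov bound for Sidon sets [S, G] and extends it to sum/prod circuits.

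## 3. Proof of Theorem 2

### Upper bound

Use one auxiliary variable $z_j$ for each column, and define
$$Q_0=1,\qquad Q_i=\sum_{j=1}^n x_{ij}\,z_j\cdot\big(Q_{i-1}|_{z_j=0}\big)\qquad(1\le i\le n).$$
Setting $z_j=0$ deletes exactly the terms that have already used column $j$. By induction,
$$Q_i=\sum_{\sigma:[i]\to[n]\text{ injective}}\ \prod_{k\le i}x_{k\sigma(k)}z_{\sigma(k)}.$$
Setting every $z_j=1$ in $Q_n$ gives $\mathrm{Perm}_n$. Each of the $n$ steps uses $O(n)$ gates. ∎

### Lower bound

Identify permutations with their matrices, so that the output support $S$ is the set of all $n!$ permutations. Say that a gate $g$ *carries* $\sigma$ if
$$\sigma\in t+S(g)\subseteq S\quad\text{for some }t\in\mathbb N^{n\times n}.$$

In that case, every matrix in $S(g)$ has row and column sums equal to $1$ minus those of $t$. So all these matrices are perfect matchings between one set $R_g$ of rows and one set $C_g$ of columns. These sets depend only on $g$, and have a common size $d_g$. Every $\sigma$ carried by $g$ maps $R_g$ onto $C_g$. Therefore
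$$g\text{ carries at most }\ d_g!\,(n-d_g)!=n!\Big/\binom n{d_g}\ \text{ permutations.}\tag{2}$$

If a non-leaf gate $g$ carries $\sigma$, then some input $h$ of $g$ carries $\sigma$ and has $d_h\ge d_g/2$. This follows from (1):

- *Addition or summation.* Take an input whose support contains $\sigma-t$, and keep $t$. Then $d_h=d_g$.
- *Multiplication or production.* For any input $h$, we have $S(g)=B+S(h)$ for some $B$. Write $\sigma-t=b+p$ with $b\in B$ and $p\in S(h)$. Then $h$ carries $\sigma$, with $t+b$ in place of $t$. At a multiplication gate the degrees of the two inputs add up to $d_g$, so take the larger. At a production gate $B\subseteq S(h)$, so $d_g=2d_h$.

The output carries every $\sigma$ and has degree $n$, while leaves have degree at most $1\le 2n/3$. Given $\sigma$, descend from the output in this way until the degree is first at most $2n/3$. We reach a gate $g$ that carries $\sigma$ and has $n/3<d_g\le 2n/3$.

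With $k=\min(d_g,n-d_g)$, we have $\binom n{d_g}\ge(n/k)^k\ge 2^{n/3}$. By (2), at least $2^{n/3}$ such gates are needed to carry all permutations. ∎

## 4. Transparent polynomials in the remaining two models

The proofs of (A) and (B) are now complete. We finish with the two other models studied in [CGT].

### Succinct branching programs

A *monotone succinct branching program* consists of a monotone circuit $W(u,v,x)$, vertices $s,t\in\{0,1\}^r$, and a length $\ell\ge1$. The edge from $u\in\{0,1\}^r$ to $v\in\{0,1\}^r$ has label $W_{u,v}=W(u,v,x)$. The program computes the sum, over all $s$–$t$ walks of length $1,\dots,\ell$, of the product of the edge labels.

In [CGT], hardness of transparent polynomials for this model goes through a simulation in monotone VNP. Since Theorem 1 charges only for additions, it applies more directly.

**Corollary 5.** *If $W$ has $a$ addition gates and the program computes a transparent polynomial $f$, then $|S(f)|\le 8a+5$, whatever the length $\ell$.*

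*Proof.* If $\ell=1$, apply Theorem 1 to $W_{s,t}$. Otherwise, replacing all intermediate vertices of a walk by $\mathbf 1=(1,\dots,1)$ can only enlarge the support of its product. So $f$ has the same support as
$$W_{s,t}+W_{s,\mathbf 1}\,(1+W_{\mathbf 1,\mathbf 1})^{\ell-2}\,W_{\mathbf 1,t}.$$
This polynomial is therefore transparent, and it has a monotone circuit with at most $4a+2$ additions. Apply Theorem 1. ∎

### Projection circuits

The concluding section of [CGT] conjectures that a transparent polynomial with a projection circuit of size $s$ has at most $2^{\operatorname{polylog}(s)}$ monomials. This is false.

We use the clique polynomial and the parabola construction of [HY]. The point is that projection gates can sum over a variable together with its complement. Sums with complemented variables are studied over min-plus semirings in [KMS].

**Proposition 6.** *The multilinear polynomial*
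$$K_n=\sum_{b\in\{0,1\}^n}\ \prod_{i,j\in[n]}x_{ij}^{\,b_ib_j}$$
*is transparent, has $2^n$ monomials, and has a projection circuit of size $O(n^2)$.*

*Proof.* The linear map $E\mapsto\big(\sum_i2^iE_{ii},\ \sum_{i,j}2^{i+j}E_{ij}\big)$ sends the exponent matrix $(b_ib_j)$ to $(m,m^2)$, where $m=\sum_i2^ib_i$. These are $2^n$ distinct points on a parabola, so $K_n$ is transparent.

With auxiliary variables $z_i$ and $w_i$, compute
$$H=\prod_{i,j\in[n]}\big(z_iz_jx_{ij}+w_i+z_iw_j\big)$$
in size $O(n^2)$. At $z=b$ and $w=\mathbf 1-b$, the $(i,j)$ factor equals $x_{ij}^{b_ib_j}$. Starting from $H$, apply
$$h\mapsto h|_{z_i=1,\,w_i=0}+h|_{z_i=0,\,w_i=1}$$
for $i=1,\dots,n$ in turn. Each step costs five gates, and the result is $K_n$. ∎

By Theorem 1, every sum/prod circuit for $K_n$ has size greater than $2^{n-1}$. Section 2 and Proposition 6 thus give a second proof, without the permanent, that projection circuits are exponentially stronger than sum/prod circuits, quantified circuits and monotone VNP.

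## References

[CGT] P. Chatterjee, K. Gajjar, A. Tengse. Monotone classes beyond VNP. *FSTTCS 2023*, LIPIcs 284, 11:1–11:23. We refer to the version arXiv:2202.13103.

[G] S. B. Gashkov. The complexity of monotone calculations of polynomials. *Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.* (1987), no. 5, 7–13.

[GS] S. B. Gashkov, I. S. Sergeev. A method for deriving lower bounds for the complexity of monotone arithmetic circuits computing real polynomials. *Sbornik: Mathematics* 203 (2012), 1411–1447.

[HY] P. Hrubeš, A. Yehudayoff. Shadows of Newton polytopes. *CCC 2021*, LIPIcs 200, 9:1–9:23; ECCC TR20-189. Lemma numbering is as cited in [CGT].

[Hy] L. Hyafil. On the parallel evaluation of multivariate polynomials. *SIAM J. Comput.* 8 (1979), 120–123.

[J1] S. Jukna. Minkowski complexity of sets: an easy lower bound. *Amer. Math. Monthly* 124 (2017).

[J2] S. Jukna. Notes on Boolean read-$k$ and multilinear circuits. arXiv:2207.08701.

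[JS] M. Jerrum, M. Snir. Some exact complexity results for straight-line computations over semirings. *J. ACM* 29 (1982), 874–897.

[KMS] B. Komarath, H. Mittal, J. Sarma. VP, VNP and algebraic branching programs over min-plus semirings. arXiv:2605.09551.

[S] C.-P. Schnorr. A lower bound on the number of additions in monotone computations. *Theoret. Comput. Sci.* 2 (1976), 305–315.

[V] L. G. Valiant. Negation can be exponentially powerful. *Theoret. Comput. Sci.* 12 (1980), 303–314.

[Y] A. Yehudayoff. Separating monotone VP and VNP. *STOC 2019*, 425–429.
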